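\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\wild}{\mathrm{wild}}
\newcommand{\cw}{\chi_{\wild}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Wild conductor exponents via Riemann--Hurwitz}
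\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spencer's formulae for the wild conductor exponent of a curve over a $p$-adic field with a map of degree less than $p$ to the projective line. They follow from a Riemann--Hurwitz formula over an arbitrary base curve, whose proof involves no perturbations, Prym varieties or integral models. The discriminant formula for smooth affine plane curves needs a condition at infinity, which we determine exactly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The conductor exponent of a curve $C$ over a finite extension $K$ of $\QQ_p$ is the sum of a tame part and a wild part. The wild part, $n_{C,\wild}$, records how the higher ramification groups of $K$ act on the $\ell$-torsion of the Jacobian, for a prime $\ell\ne p$ whose choice is immaterial. This torsion is rarely accessible, so one would like to read $n_{C,\wild}$ from equations for $C$.

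For hyperelliptic curves and odd $p$, this is done in \cite[Theorem 11.3]{DDMM}. Spencer \cite{Spencer} treats simply branched covers of $\Proj^1$ of degree less than $p$, and passes from these to plane curves by $p$-adic perturbation. In \cite{Spencer2} he uses deformation theory to reduce arbitrary covers of $\Proj^1$ of degree less than $p$ to the simply branched case. For cyclic covers of $\Proj^1$ of degree prime to $p$, Obus, Srinivasan and Stewart have a shorter argument using semistable models \cite[Proposition 4.1]{OSS}.

We obtain all of these formulae, over $p$-adic fields, from one direct argument.

\begin{notation}
For a closed point $b$ of a $K$-variety, with residue field $K(b)$, put
\[ w_K(b)=v_K(\Delta_{K(b)/K})-[K(b):K]+f_{K(b)/K}. \]
For non-zero $g\in K[t]$, put $w_K(g)=\sum_b \ord_b(g)\, w_K(b)$, summing over the closed points of $\Aff^1$. This is the quantity denoted $w_K(g)$ in \cite{Spencer}.
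\end{notation}

\begin{theorem}\label{thm:RH}
Let $\pi:C\to B$ be a degree $n$ cover of curves over $K$. Suppose that $p>n$ or, more generally, that the Galois closure of $K(C)/K(B)$ has degree prime to $p$ over $K(B)$. Then
\[ n_{C,\wild}=n\cdot n_{B,\wild}+\sum_{b}(n-r_b)\, w_K(b), \]
where $b$ runs over the closed points of $B$, and $r_b$ is the number of points in a geometric fibre of $\pi$ above $b$.
\end{theorem}

Spencer's theorem on simply branched covers is an immediate consequence, as is its version over a general base \cite[Theorem 5.2]{Spencer}; see Corollary \ref{cor:double}.

\begin{corollary}[{\cite[Theorem 1.1]{Spencer}}]\label{cor:simple}
If $C\to\Proj^1$ is simply branched of degree $n<p$, and $D\to\Proj^1$ is a double cover with the same branch points, then $n_{C,\wild}=n_{D,\wild}$.
\end{corollary}

For a plane curve, the numbers $n-r_b$ can be compared with the multiplicities of the roots of a discriminant. This gives the main formula of \cite{Spencer}.

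\begin{theorem}\label{thm:plane}
Let $f=a_n(y)x^n+\cdots+a_0(y)\in K[x,y]$ have degree $n$ in $x$, with $1\le n<p$. Suppose that $f=0$ is a smooth affine model of the curve $C$. Then
\[ n_{C,\wild}=w_K(\disc_x f) \]
if and only if $h=\gcd(a_n,a_n',a_{n-1})$ splits over a tamely ramified extension of $K$.
\end{theorem}

The condition holds if $a_n$ is constant or square-free, and so whenever the closure of $f=0$ in $\Proj^2$ is smooth. It also holds if $\deg a_n<2p$, because $h$ then has fewer than $p$ distinct roots.

\begin{remark}
The equality is asserted in \cite[Theorem 1.4]{Spencer} with no condition on $h$. In that generality it is false, by Example \ref{ex:counter}. We prove it in every case in which it is true, and Proposition \ref{prop:disc} gives the exact discrepancy in the others. A footnote in \cite{Spencer2} refers to errata concerning the perturbation lemma of \cite{Spencer}. We have not seen them, and claim no priority for noticing that a condition is needed.
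\end{remark}

The proof of Theorem \ref{thm:RH} imitates the topological proof of the Riemann--Hurwitz formula. In \S\ref{sec:background} we view $-n_{C,\wild}$ as an Euler characteristic, which makes sense for punctured curves too. The point is that it is multiplicative in unramified Galois covers of degree prime to $p$. In prime degree $\ell$ this is visible with $\FF_\ell$-coefficients (\S\ref{sec:cyclic}), and the general case follows because a finite group is the union of its cyclic subgroups (\S\ref{sec:general}). It then remains to put the punctures back. Plane curves are treated in \S\ref{sec:disc}.

The plan of filtering by powers of $1-\tau$ in a cover of prime degree with generator $\tau$, and then assembling cyclic subgroups, is Spencer's \cite[\S\S4--5]{Spencer}. The simplification comes from carrying it out after deleting the branch points. On Jacobians, the cyclic step has error terms, which are removed in \cite{Spencer} by restricting the ramification. That restriction leads to the analysis of cycle types in $S_n$, and then to perturbations and Kisin's local constancy theorem. On punctured curves there are no error terms, and these steps disappear. The hyperelliptic formula is no longer an input either.

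The multiplicativity statement, Proposition \ref{prop:mult}, is not itself new. It belongs to the theory developed by Vidal \cite{Vidal} after Deligne \cite{Illusie}, and is a special case of the conductor formula of Kato and Saito \cite[(0.1)]{KatoSaito}, which holds in all dimensions and is proved with alterations and a logarithmic Lefschetz trace formula. We use none of that theory. The idea of choosing $\ell$ to suit an automorphism goes back to Deligne and Lusztig \cite[\S3]{DL}. The group ring identity in \S\ref{sec:general} is a form of Artin induction, of the kind applied to curves by Accola \cite{Accola} and by Kani and Rosen \cite{KaniRosen}.

\subsection*{Conventions}
The field $K$ is always a finite extension of $\QQ_p$, and $\ell$ is a prime different from $p$. Curves are smooth, projective and geometrically connected. The letters $Y$ and $Z$ denote smooth quasi-projective $K$-schemes of dimension at most $1$, which need not be proper or geometrically connected. Morphisms and group actions are defined over $K$. A finite group $G$ acts \emph{freely} on $Y$ if it does so on $Y(\Kbar)$; in that case $Y\to Y/G$ is an \'etale $G$-torsor.

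\section{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{.2\textwidth}p{.72\textwidth}}
Symbol & Meaning\\
\hline
$G_K$, $W_K$ & Galois group of $\Kbar/K$ and its wild inertia subgroup\\
$G_K^u$ & Ramification groups in the upper numbering\\
$v_K$ & Valuation on $K$ with value group $\ZZ$\\
$\Delta_{L/K}$, $f_{L/K}$ & Discriminant and residue degree of $L/K$\\
$\Lambda$ & One of the coefficient fields $\FF_\ell$, $\QQ_\ell$\\
$H^i_c(Z,\mathcal F)$ & Compactly supported \'etale cohomology of $Z_{\Kbar}$, with its $G_K$-action\\
$N_H$ & Sum of the elements of a subgroup $H\le G$, in $\ZZ[G]$
\end{tabular}
\end{center}

\section{Background}\label{sec:background}

\subsection{Wild conductor exponents}
For a continuous finite-dimensional representation $M$ of $G_K$ over $\Lambda$, set (cf.\ \cite{Ulmer})
\[ n_{\wild}(M)=\int_0^\infty \dim\bigl(M/M^{G_K^u}\bigr)\,du. \]
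For $u>0$ the group $G_K^u$ lies in the pro-$p$ group $W_K$, which acts on $M$ through a finite quotient. Its invariants are therefore cut out by averaging over a finite $p$-group. It follows that $n_{\wild}$ is additive in exact sequences, is unchanged by Tate twists, and takes the same value on $T\otimes\QQ_\ell$ and $T/\ell T$ for a $G_K$-stable $\ZZ_\ell$-lattice $T$.

We need two classical arithmetic facts.

\begin{enumerate}
\item[(A)] For an abelian variety $A/K$, the number $n_{\wild}(A[\ell])=n_{\wild}(V_\ell A)$ does not depend on $\ell\ne p$ \cite[\S4]{SGA7}. Here $V_\ell A$ is the rational Tate module. For the Jacobian of $C$, this number is $n_{C,\wild}$ by definition.
\item[(B)] For a closed point $b$, the permutation representation on $b(\Kbar)$ has wild conductor exponent $w_K(b)$. Indeed, its Artin conductor exponent is $v_K(\Delta_{K(b)/K})$ \cite[VI, \S2, Corollary to Proposition 4]{Serre}, and the tame part is $[K(b):K]-f_{K(b)/K}$ because inertia has $f_{K(b)/K}$ orbits.
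\end{enumerate}

By (B), $w_K(b)\ge0$, with equality exactly when $K(b)/K$ is tamely ramified.

\subsection{Euler characteristics}
We use only the basic formalism of \'etale cohomology and its computation for curves, as in \cite{Milne}.

\begin{definition}
The \emph{wild Euler characteristic} of $Z$ is
\[ \cw(Z)=\sum_{i=0}^2(-1)^i\, n_{\wild}\bigl(H^i_c(Z,\Lambda)\bigr). \]
\end{definition}

\begin{lemma}\label{lem:euler}
The wild Euler characteristic has the following properties.
\begin{enumerate}
\item $\cw(Z)=\cw(Z\setminus S)+\sum_{b\in S}w_K(b)$ for any finite set $S$ of closed points.
\item $\cw(C)=-n_{C,\wild}$ for a curve $C$.
\item $\cw(Z)$ is the same for all $\ell\neq p$ and both choices of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (B) and the excision sequence
\[ \cdots\to H^i_c(Z\setminus S,\Lambda)\to H^i_c(Z,\Lambda)\to H^i_c(S,\Lambda)\to\cdots. \]
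By (1), we may discard isolated points and compactify, so for (3) we may assume that $Z$ is projective of pure dimension $1$. Up to Tate twists, $H^0$ and $H^2$ are then the permutation representation on the geometric components of $Z$. Likewise $H^1$ is $A[\ell]$ or $V_\ell A$, where $A=\Pic^0_{Z/K}$ is an abelian variety (over $\Kbar$, the product of the Jacobians of the components). Now (A) and (B) give (3). If there is just one geometric component, then $H^0$ and $H^2$ contribute nothing, which gives (2).
\end{proof}

\section{Cyclic covers}\label{sec:cyclic}

Lemma \ref{lem:euler}(3) allows us to choose new coefficients at each step of a tower.

\begin{lemma}\label{lem:cyclic}
If a cyclic group $H$ of order prime to $p$ acts freely on $Y$, then
\[ \cw(Y)=|H|\cdot\cw(Y/H). \]
\end{lemma}

\begin{proof}
Factoring $q:Y\to Y/H$ into steps of prime degree, we may assume that $H=\langle\tau\rangle$ has prime order $\ell$. Take $\Lambda=\FF_\ell$ and $\mathcal F=q_*\FF_\ell$, so that $H^i_c(Y,\FF_\ell)=H^i_c(Y/H,\mathcal F)$.

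Put $t=1-\tau$. The stalks of $\mathcal F$ are free of rank one over $\FF_\ell[H]=\FF_\ell[t]/(t^\ell)$. Hence in the filtration
\[ 0\subset\ker t\subset\ker t^2\subset\cdots\subset\ker t^\ell=\mathcal F, \]
the map $t^{j-1}$ identifies the $j$th graded piece with $\ker t=\mathcal F^H$, which is the constant sheaf $\FF_\ell$ on $Y/H$. The filtration is defined over $K$, so its long exact cohomology sequences are $G_K$-equivariant. Additivity of $n_{\wild}$ gives $\cw(Y)=\ell\cdot\cw(Y/H)$.
\end{proof}

\section{General covers and Theorem \ref{thm:RH}}\label{sec:general}

We first pass from cyclic groups to arbitrary ones, and then restore the branch points.

\begin{proposition}\label{prop:mult}
If a finite group $G$ of order prime to $p$ acts freely on $Y$, then
\[ \cw(Y)=|G|\cdot\cw(Y/G). \]
\end{proposition}

\begin{proof}
The cyclic subgroups cover $G$, and their intersections are cyclic. Inclusion--exclusion therefore gives integers $c_H$ with
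\[ N_G=\sum_{H\text{ cyclic}}c_HN_H. \]
Comparing coefficients of the identity element shows that $\sum c_H=1$.

Let $M=H^i_c(Y,\QQ_\ell)$, on which the actions of $G$ and $G_K$ commute. For any subgroup $H$, the element $N_H/|H|$ is the projector onto $H$-invariants. So the trace of $N_H$ on $M/M^{G_K^u}$ is the integer $|H|\cdot\dim\bigl(M^H/(M^H)^{G_K^u}\bigr)$. Taking traces in the identity above and integrating over $u$, we find
\[ |G|\cdot n_{\wild}(M^G)=\sum_{H\text{ cyclic}} c_H\,|H|\cdot n_{\wild}(M^H). \]
Now $M^H=H^i_c(Y/H,\QQ_\ell)$ for every subgroup $H$. The alternating sum over $i$ and Lemma \ref{lem:cyclic} give
\[ |G|\cdot\cw(Y/G)=\sum c_H\,|H|\cdot\cw(Y/H)=\sum c_H\,\cw(Y)=\cw(Y).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RH}]
Let $X$ be the normalisation of $B$ in the Galois closure of $K(C)/K(B)$; it need not be geometrically connected. Let $G$ be the Galois group, and write $C=X/G'$ with $[G:G']=n$. Since $G$ embeds in $S_n$, either hypothesis gives $p\nmid|G|$.

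Let $S\subset B$ be the branch locus. The Galois closure of an \'etale cover is \'etale, so $G$ acts freely on the preimage $Y\subset X$ of $B\setminus S$. Proposition \ref{prop:mult} for $G'$ and for $G$ yields
\[ \cw\bigl(C\setminus\pi^{-1}(S)\bigr)=\cw(Y)/|G'|=n\cdot\cw(B\setminus S). \]
By Lemma \ref{lem:euler}, this says
\begin{equation}\label{eq:open}\tag{$\dagger$}
n_{C,\wild}+\sum_{b\in S}\ \sum_{c\in\pi^{-1}(b)}w_K(c)=n\Bigl(n_{B,\wild}+\sum_{b\in S}w_K(b)\Bigr).
\end{equation}

To evaluate the inner sum, we show that $P\in C(\Kbar)$ and $\pi(P)$ have the same stabiliser in $W_K$. Lift $P$ to $Q\in X(\Kbar)$. The residue extension $K(Q)/K(\pi(P))$ is Galois, and its group is a subquotient of $G$. The stabiliser of $\pi(P)$ in $W_K$ is pro-$p$, so it acts trivially on $K(Q)$ and fixes $P$, as required.

Thus $\pi$ is injective on each $W_K$-orbit, and the geometric points above $b$ form $r_b$ copies of the $W_K$-set $b(\Kbar)$. By (B), the inner sum in \eqref{eq:open} is $r_b\,w_K(b)$, and the theorem follows.
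\end{proof}

\begin{corollary}\label{cor:double}
Let $C\to B$ and $D\to B$ be covers of curves of degrees $n$ and $2$, with $2\le n<p$. Suppose that, away from $B(K)$, the first is simply branched and the two have the same branch points. Then
\[ n_{C,\wild}=n_{D,\wild}+(n-2)\cdot n_{B,\wild}. \]
\end{corollary}

\begin{proof}
Simple branching means that $r_b=n-1$ at a branch point $b$, and $w_K$ vanishes on $B(K)$. So by Theorem \ref{thm:RH}, both $n_{C,\wild}-n\cdot n_{B,\wild}$ and $n_{D,\wild}-2\cdot n_{B,\wild}$ equal the sum of $w_K(b)$ over the branch points outside $B(K)$.
\end{proof}

Taking $B=\Proj^1$ proves Corollary \ref{cor:simple}.

\begin{remark}
In \cite[Theorem 5.2]{Spencer} one is given an $S_n$-cover $X\to B$ such that $C=X/S_{n-1}\to B$ has at most one non-simple geometric branch point. Such a point is unique, hence rational. At the other branch points inertia is generated by a transposition, so Corollary \ref{cor:double} applies with $D=X/A_n$. Subtracting $n_{B,\wild}$ from each side gives the identity stated there.
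\end{remark}

We also recover \cite[Corollary 1.7 and Proposition 1.8]{Spencer}, and the case of \cite[Proposition 4.1]{OSS} in which the ground field is $p$-adic.

\begin{corollary}
Let $C$ be a curve with affine equation $y^n=a\prod_i f_i(x)^{d_i}$, where $a\in K^\times$ and the $f_i\in K[x]$ are distinct, monic and irreducible. If $p\nmid n$, then
\[ n_{C,\wild}=\sum_i\bigl(n-\gcd(n,d_i)\bigr)\,w_K(f_i). \]
\end{corollary}

\begin{proof}
The extension $K(\mu_n)/K$ is unramified, so passing to it changes neither the groups $G_K^u$ for $u>0$ nor, by (B), either side of the formula. The cover $x:C\to\Proj^1$ is then Galois of degree $n$, with $\gcd(n,d_i)$ geometric points above each root of $f_i$. Apply Theorem \ref{thm:RH}.
\end{proof}

\section{Discriminants and Theorem \ref{thm:plane}}\label{sec:disc}

Let $f=\sum_{i=0}^n a_i(y)x^i$ be geometrically irreducible, of degree $n\ge1$ in $x$, and let $C$ be the curve birational to $f=0$. The closure $\Gamma$ of $f=0$ in $\Proj^1\times\Aff^1$ is cut out by the binary form $\sum a_i(y)x_1^ix_0^{n-i}$. For a closed point $b\in\Aff^1$ and $\beta\in b(\Kbar)$, let $\delta_b$ be the sum, over the points of $\Gamma_{\Kbar}$ with $y=\beta$, of the colength of the local ring in its normalisation. Thus $\delta_b\ge0$, with equality exactly when $\Gamma$ is smooth at all points above $b$.

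\begin{proposition}\label{prop:disc}
If $p>n$, then
\[ n_{C,\wild}=w_K(\disc_x f)-2\sum_b\delta_b\,w_K(b). \]
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:RH} to $y:C\to\Proj^1$. As $n_{\Proj^1,\wild}=0$ and $w_K(\infty)=0$, it suffices to check the classical identity
\[ \ord_b(\disc_x f)=(n-r_b)+2\delta_b. \]
Fix $\beta\in b(\Kbar)$ and put $R=\Kbar[y]_{(y-\beta)}$. By irreducibility, the $a_i(\beta)$ are not all zero. The action of $\mathrm{SL}_2(\Kbar)$ on $(x_0,x_1)$ preserves the discriminant, so we may assume that $a_n(\beta)\ne0$. Over $R$, the scheme $\Gamma$ is then $\Spec\mathcal O$ with $\mathcal O=R[x]/(f)$. This is a free $R$-algebra whose discriminant is a unit times $\disc_x f$.

The normalisation $\widetilde{\mathcal O}$ is the semilocal ring of $C_{\Kbar}$ above $\beta$. Since $R$ has residue characteristic $0$, the discriminant of $\widetilde{\mathcal O}$ has valuation $\sum_{P\mapsto\beta}(e_P-1)=n-r_b$, where the $e_P$ are the ramification indices \cite[III, \S6, Proposition 13]{Serre}. Passing to the sublattice $\mathcal O$, of colength $\delta_b$, raises this valuation by $2\delta_b$.
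\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
As $f=0$ is smooth, $\Gamma$ can be singular only along $x=\infty$. In the coordinate $z=1/x$, its equation is
\[ a_n(y)+a_{n-1}(y)z+\cdots+a_0(y)z^n=0. \]
So $(z,y)=(0,\beta)$ is a singular point exactly when $a_n(\beta)=a_n'(\beta)=a_{n-1}(\beta)=0$. Hence $\delta_b>0$ exactly at the zeros of $h$. The terms $\delta_b\,w_K(b)$ in Proposition \ref{prop:disc} are non-negative, so their sum vanishes if and only if $K(b)/K$ is tamely ramified for every zero $b$ of $h$.
\end{proof}

We finish by showing that the condition on $h$ can fail.

\begin{example}\label{ex:counter}
Let $p$ be odd and $K=\QQ_p$. Put $g=y^p-p$ and
\[ f=g(y)^2x^2-(y^3-y). \]
The polynomials $g$ and $y^3-y$ are coprime, so $g$ is invertible on $f=0$. The substitution $s=g(y)x$ therefore identifies $f=0$ with an open subset of the elliptic curve $C:s^2=y^3-y$. In particular $f=0$ is smooth, and $p>\deg_xf=2$. The curve $C$ has good reduction, so $n_{C,\wild}=0$.

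On the other hand, $\disc_xf=4g^2(y^3-y)$. The polynomial $g$ is Eisenstein with discriminant $\pm p^{2p-1}$, so $w_K(g)=(2p-1)-p+1=p$, and
\[ w_K(\disc_xf)=2p\ne n_{C,\wild}. \]
Here $h=g$. The step of \cite{Spencer} which fails for this $f$ is the identity $(**)$ in the proof of Theorem 6.5 there, which omits the singularities along $x=\infty$.
\end{example}

\end{document}
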